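# Integrability by quadratures of the weighted Volterra–Bogoyavlensky systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baleanu and Makhaldiani introduced a system of $N$ equations with interaction range $p$ and weights $\gamma_n$. They integrated it for $N=3,4$, $p=1$, and left the general case open. We classify its integrable cases for $N\ge 2p+3$ with arbitrary nonzero weights, and for every $N$ with weights of one sign. The system is integrable by quadratures exactly when it is a rescaled Bogoyavlensky lattice or $(N,p)=(3,1),(4,1),(6,2)$.

## 1. Introduction

A Hamiltonian formulation supplies only the energy and the Casimir functions. A formulation in Nambu's sense [1] needs $N-1$ integrals of motion in dimension $N$. Liouville integrability lies between these extremes.

Baleanu and Makhaldiani [2] used Nambu's formulation to solve two cases of a weighted Volterra system. They noted that further integrals are needed when $N\ge5$. We find the weights for which enough integrals exist.

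In Sec. 2 we recall the system and state the result. Sec. 3 treats the integrable cases. In Sec. 4 we derive an obstruction to integrability, and in Secs. 5 and 6 we apply it. Sec. 7 gives consequences and describes what remains open.

## 2. The system

The system of [2] is

$$
\dot x_n=\gamma_n\sum_{m=1}^{p}\left(e^{x_{n+m}}-e^{x_{n-m}}\right),\qquad x_{n+N}=x_n,\quad N\ge 2p+1. \tag{1}
$$

The weights $\gamma_n$ are real and nonzero, and $X$ denotes the vector field (1) on $\mathbb C^N$. Put $B_{nm}=\pm1$ if $m-n\equiv\pm1,\dots,\pm p \pmod N$, and $B_{nm}=0$ otherwise. Then (1) is Hamiltonian, with

$$
\{x_n,x_m\}=A_{nm}=\gamma_n\gamma_mB_{nm},\qquad H=\sum_n u_n,\qquad u_n=e^{x_n}/\gamma_n. \tag{2}
$$

The eigenvalues of $B$ are $\sum_{m=1}^p(\omega^m-\omega^{-m})$, where $\omega^N=1$. They vanish exactly when $\omega^p=1$ or $\omega^{p+1}=1$. So the bracket has rank $2r=N-d$, where

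$$d=\gcd(N,p)+\gcd(N,p+1)-1 .$$

There are $d$ independent Casimirs $\sum k_nx_n/\gamma_n$ with $Bk=0$. The integrals $H_2,H_3$ of [2] are among them.

For equal weights, (1) is the Volterra lattice ($p=1$) or the Bogoyavlensky lattice, whose integrability is known [3–6]. For unequal weights, the closest result known to us is that of Hegedűs and Zieliński [7]. They describe the integrals polynomial in $e^{x_n}$ when $p=1$. That class is too narrow to decide integrability, since in general it does not even contain the Casimirs. Large integrable families of Lotka–Volterra systems, with multivalued integrals, are constructed in [8, 9].

We therefore use a wide notion, the classical one of a solvable structure [10]. Throughout, "meromorphic" means meromorphic in $x\in\mathbb C^N$, with no condition at infinity.

**Definition.** The system (1) is *integrable by quadratures* if there are meromorphic 1-forms $\theta_1,\dots,\theta_{N-1}$ with $\theta_a(X)=0$ such that all the forms $\Omega_a=\theta_1\wedge\dots\wedge\theta_a$ are closed and nonzero.

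In this case $\theta_a$ is closed on the leaves of $\theta_1=\dots=\theta_{a-1}=0$. Near a generic point, successive quadratures give integrals $I_1,\dots,I_{N-1}$ with

$$\Omega_a=dI_1\wedge\dots\wedge dI_a. \tag{3}$$

The definition covers two standard situations.

* **Liouville integrability**, that is, $r+d$ independent meromorphic integrals in involution. Their level sets carry a commuting meromorphic frame $X,X_2,\dots,X_r$. Take the differentials of the integrals, followed by forms dual to $X_2,\dots,X_r$ and vanishing on $X$. The same argument applies to any other meromorphic Poisson structure for (1).
* **$N-2$ independent integrals with meromorphic differentials.** Take these differentials as $\theta_1,\dots,\theta_{N-2}$. Choose $\theta_{N-1}$ so that $\Omega_{N-1}=\iota_X(dx_1\wedge\dots\wedge dx_N)$, which is closed because $\operatorname{div}X=0$.

**Theorem.** *Suppose that $N\ge2p+3$, or that all weights have the same sign. The following are equivalent.*

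*(a) The system (1) is integrable by quadratures.*

*(b) It is Liouville integrable.*

*(c) One of the following holds:*

* *$(N,p)=(3,1)$, $(4,1)$ or $(6,2)$;*
* *all weights are equal;*
* *$p=1$, $N$ is even and $\gamma_{n+2}=\gamma_n$ for all $n$.*

We have just seen that (b) implies (a). Sec. 3 shows that (c) implies (b), for weights of any signs. The new and main assertion is that (a) implies (c).

## 3. The cases of rank two and of equal weights

For $(N,p)=(3,1),(4,1),(6,2)$ we have $r=1$. So $H$ and the Casimirs are $N-1$ independent integrals in involution. The first two cases are those of [2]. In the third, put $q_n=x_n/\gamma_n$. The Casimirs are

$$C_n=q_n+q_{n+3}\quad(n=1,2,3),\qquad C_4=q_1+q_3+q_5 .$$

Since the bracket is constant and of rank two, (1) takes the Nambu form $\dot x_n=\{x_n,H,C_1,\dots,C_4\}$, with a constant multiple of the Jacobian as the bracket.

In the other cases of (c), $A$ is a constant multiple of $B$. After rescaling time we have $\{\log u_n,\log u_m\}=B_{nm}$ and $H=\sum u_n$, which is the Bogoyavlensky lattice. We include a short proof of its Liouville integrability for all $N$ and $p$, without any claim of novelty.

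Let $L(\mu)$ act by $(L\psi)_n=\psi_{n+1}+u_n\psi_{n-p}$ on sequences with $\psi_{n+N}=\mu\psi_n$. Put $\Delta(\lambda,\mu)=\det(\lambda-L(\mu))$. The $\mu^0$ coefficient of $\operatorname{tr}L^{p+1}$ is $(p+1)H$. So it is enough to show that the values of $\Delta$ commute and give $r$ independent functions beyond the Casimirs.

*Involution.* Since $\Delta$ is polynomial in $u$, we may take $u$ small and $\mu_1,\mu_2$ generic. Let $\lambda_a$ be an eigenvalue of $L(\mu_a)$, with left and right eigenvectors normalized by $\sum\phi^a_n\psi^a_n=1$. Put

$$G^{ab}_n=\phi^a_nu_n\psi^b_{n-p},\qquad S^{ab}_n=\phi^a_n\psi^b_{n+1}.$$

Then $u_n\,\partial\lambda_a/\partial u_n=G^{aa}_n$, and the eigenvalue equations give

$$\lambda_a(G^{ab}_n+S^{ab}_n)=\lambda_b(G^{ab}_{n+p}+S^{ab}_{n-1}). \tag{4}$$

For $a=b$ this says that $\sum_{m=1}^pG^{aa}_{n+m}-S^{aa}_n$ is independent of $n$. Hence $(BG^{aa})_n=S^{aa}_n-S^{aa}_{n-p-1}$. Antisymmetrizing and regrouping the factors, we get

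$$
2\{\lambda_1,\lambda_2\}=\sum_n\left[G^{21}_n(S^{12}_n+S^{12}_{n-p-1})-G^{12}_n(S^{21}_n+S^{21}_{n-p-1})\right].
$$

Expand $G^{12},S^{12}$ in the modes $t^n$ and $G^{21},S^{21}$ in the modes $t^{-n}$, where $t^N=\mu_2/\mu_1$. Call the coefficients $g,s$ and $\hat g,\hat s$. By (4),

$$g=Kt^{-1}s,\qquad \hat g=Kt^p\hat s,\qquad K=\frac{\lambda_2-\lambda_1t}{\lambda_1-\lambda_2t^p}.$$

Each mode contributes $NKs\hat s\,[t^p(1+t^{-p-1})-t^{-1}(1+t^{p+1})]=0$.

*Independence.* Write $u_n=1+\sum_{\omega^N=1}\xi_\omega\omega^n$. The Casimirs have linear parts $\xi_\omega$ with $\omega^p=1$ or $\omega^{p+1}=1$. For each of the remaining $r$ pairs $\omega^{\pm1}$, choose

$$\zeta^{p+1}=\frac{\omega^{-p}-1}{1-\omega},\qquad \mu=\zeta^N,\qquad \lambda=\zeta+\zeta^{-p}\neq0 .$$

At $\xi=0$, both $\zeta^n$ and $(\omega\zeta)^n$ are eigenvectors with eigenvalue $\lambda$.

There is no third one. If $z^{p+1}+1=\lambda z^p$ and $|z|=|\zeta|$, then $z^{p+1}$ lies on two circles with different centres, and it determines $z$. Expanding the determinant gives

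$$\Delta(\lambda,\mu)=C(\xi_1^2-\xi_\omega\xi_{1/\omega})+O(\xi^3),\qquad C\ne0 .$$

These $r$ quadratic forms and the $d$ linear forms are independent, so the integrals are independent. Thus (c) implies (b).

## 4. The general case: an obstruction

In the spirit of Ziglin [11] and Morales-Ruiz, Ramis and Simó [12], we study monodromy along the solutions in which only two of the $u_n$ are nonzero. These solutions lie at infinity in $x$, where the integrals may be arbitrarily singular, so those theorems do not apply directly. We use instead the convergence of iterated commutators, an idea due to Zassenhaus and, for analytic maps, to Ghys [13]. Groups of germs in two variables are studied by this method in [14].

**Return maps.** Fix an *edge*, that is, a pair $(i,j)$ with $B_{ij}=1$. For $k,l\ne i,j$ put

$$
a_k=B_{kj}\frac{\gamma_k}{\gamma_i},\qquad b_k=B_{ik}\frac{\gamma_k}{\gamma_j},\qquad c_k=1-a_k-b_k, \tag{5}
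$$

$$\kappa_{kl}=\frac{A_{ij}A_{kl}-A_{ik}A_{jl}+A_{il}A_{jk}}{A_{ij}^2}.$$

Note that $\kappa_{kl}\neq0$ exactly when $B_{ij}B_{kl}-B_{ik}B_{jl}+B_{il}B_{jk}\ne0$.

Let $w_k=e^{z_k}$ be small, and let $W_k=w_ks^{a_k}(1-s)^{b_k}$. Let $R$ be the small solution of

$$e^R=1+\sum_kW_ke^{c_kR}. \tag{6}$$

With $y_n=x_n-\log\gamma_n$, we introduce local coordinates $(s,\eta,z)$ by

$$
y_i=\eta-R+\log s,\qquad y_j=\eta-R+\log(1-s),\qquad y_k=z_k+a_ky_i+b_ky_j+c_k\eta .
$$

Then $s=u_i/(u_i+u_j)$ and $H=e^\eta$, so $\eta$ is conserved. From $\dot y_n=\sum A_{nm}u_m$ and (6) we find

$$
\dot y_i-\dot y_j=A_{ij}\Big(H-\sum_l c_lu_l\Big),\qquad \dot z_k=A_{ij}\sum_l\kappa_{kl}u_l,\qquad \frac{\partial R}{\partial z_l}=\frac{u_l}{H-\sum_m c_mu_m}.
$$

Hence the orbits satisfy

$$\frac{dz_k}{ds}=\frac{1}{s(1-s)}\sum_l\kappa_{kl}\frac{\partial R}{\partial z_l}. \tag{7}$$

In the variables $w$ this system is holomorphic at $w=0$. It is Hamiltonian for the bracket $\{w_k,w_l\}=\kappa_{kl}w_kw_l$.

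Let $\mathcal F=\pi_1(\mathbb C\setminus\{0,1\},\tfrac12)$, with loops composed from right to left. Let $\rho_0,\rho_1$ be the positive loops around $0$ and $1$. Define characters by $\chi_k(\rho_0)=e^{2\pi\mathrm ia_k}$ and $\chi_k(\rho_1)=e^{2\pi\mathrm ib_k}$.

Solving (7) along a loop $\sigma$ gives a germ $T_\sigma:w_k\mapsto w_ke^{\Lambda_k(w)}$ with $\Lambda(0)=0$. The map

$$\sigma\mapsto M_\sigma=\operatorname{diag}(\chi_k(\sigma))\circ T_\sigma$$

is a homomorphism. If $\sigma$ lies in the commutator subgroup $\mathcal F'$, then $\log s$ and $\log(1-s)$ return to their initial values. In that case

$$(\eta,z)\mapsto(\eta,z+\Lambda(e^z)) \tag{8}$$

is a return map of (1) to the section $\Sigma=\{s=\tfrac12\}$ in $x$-space.

Now fix $k,l$ with $\kappa=\kappa_{kl}\neq0$, and let $\Pi$ be the invariant $(w_k,w_l)$-plane. By the Magnus expansion, $T_\sigma|_\Pi$ is the formal time-one flow of a unique series $f_\sigma\in\mathbb C[[w_k,w_l]]$ without constant term. This series is $\int_\sigma R\,ds/(s(1-s))$ plus integrals of iterated brackets, and every bracket is divisible by $w_kw_l$. Lagrange inversion in (6) therefore gives

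$$
f_\sigma|_{w_k=0}=\sum_{n\ge1}\frac1n\binom{nc_l-1}{n-1}J_\sigma(na_l,nb_l)\,w_l^n,\qquad J_\sigma(a,b)=\int_\sigma s^{a-1}(1-s)^{b-1}ds. \tag{9}
$$

The same formula holds with $k$ and $l$ exchanged.

**Two lemmas on commutators.** We write $[F,G]=FGF^{-1}G^{-1}$.

**Lemma 1.** *Let $F,G$ be the time-one flows of series $f,g\in\mathbb C[[w_k,w_l]]$ without constant terms. They commute if and only if $\{f,g\}=0$. If they do not commute, then neither do $G$ and $[F,G]$.*

*Proof.* Order the exponents by degree and then lexicographically, and call the least exponent of a series its leading exponent. By the Campbell–Hausdorff formula, $[F,G]$ is the flow of a series $f_1$ equal to $\pm\{f,g\}$ plus further brackets of $\{f,g\}$ with $f$ and $g$. These further brackets raise the degree. This proves the first claim, and shows that $f_1$ and $\{f,g\}$ have the same leading exponent.

For monomials we have

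$$\{w^{\mathbf m},w^{\mathbf n}\}=\kappa\det(\mathbf m,\mathbf n)\,w^{\mathbf m+\mathbf n}.$$

So it suffices to show that the leading exponents $\mathbf m$ of $\{f,g\}$ and $\mathbf n$ of $g$ are not proportional.

Suppose that $\mathbf m=t\mathbf n$ with $t\in\mathbb Q$. In the field of series with well-ordered support in $\mathbb Q^2$, the binomial formula defines $g^{-t}$. Then $\{fg^{-t},g\}=g^{-t}\{f,g\}$ has a nonzero constant term. But no bracket has a constant term, since $\{w^{\mathbf n},w^{-\mathbf n}\}=0$. ∎

**Lemma 2** (cf. [13]). *Let $G_1,G_2$ be holomorphic germs at $0$ tangent to the identity, and put $G_{n+2}=[G_n,G_{n+1}]$. Then all $G_n^{\pm1}$ extend to one polydisc and converge uniformly to the identity there.*

*Proof.* Use the maximum norm, and let $\|F\|_h$ be the supremum of $|F^{\pm1}(w)-w|$ on $|w|<h$. Suppose that $\|F\|_h,\|G\|_h\le t/8$ and $|w|<h-t$. Put $w'=F^{-1}G^{-1}w$, $F=\mathrm{id}+\phi$ and $G=\mathrm{id}+\psi$. Then

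$$[F,G]w-w=\big(\phi(Gw')-\phi(w')\big)-\big(\psi(Fw')-\psi(w')\big).$$

All the arguments lie in the polydisc of radius $h-t/2$. Cauchy's estimate, applied also to $[G,F]$, gives

$$\|[F,G]\|_{h-t}\le 4\|F\|_h\|G\|_h/t .$$

Put $h_n=\frac12+2^{-n}$. After a dilation, $\|G_n\|_{h_n}\le2^{-n-5}$ for $n=1,2$. The estimate with $h=h_{n+1}$ and $t=2^{-n-2}$ extends this bound to all $n$. ∎

**Proposition.** *If (1) is integrable by quadratures and $\kappa_{kl}\ne0$, then $\{f_\sigma,f_\rho\}=0$ for all $\sigma,\rho\in\ker\chi_k\cap\ker\chi_l$.*

*Proof.* Suppose not. Put $\sigma_{-1}=\sigma$, $\sigma_0=\rho$ and $\sigma_{n+2}=[\sigma_n,\sigma_{n+1}]$. By Lemma 1, none of the germs $G_n=M_{\sigma_n}$ is the identity, even on $\Pi$.

For $n\ge1$ we have $\sigma_n\in\mathcal F'$, so $G_n$ is tangent to the identity in all the variables. By Lemma 2, $G_n^{\pm1}\to\mathrm{id}$ on a fixed polydisc $|w|<\epsilon$. By the Schwarz lemma, the quotients $G_n^{\pm1}(w)_m/w_m$ tend to $1$ uniformly. So for large $n$ the return maps $\tilde G_n$ given by (8), and their inverses, extend to the connected domain $D=\{|e^z|<\epsilon\}\subset\Sigma$. They converge to the identity there.

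Each $\Omega_a$ is closed and satisfies $\iota_X\Omega_a=0$. Take as coordinates $s$ and the initial point of the orbit on $\Sigma$. In these coordinates $\Omega_a$ contains no $ds$, and its coefficients do not depend on $s$. Thus it defines a nonzero meromorphic form on $\Sigma$ that is invariant under return maps. The identity $\tilde G_n^*\Omega_a=\Omega_a$ holds for small $w$, and hence on all of $D$.

Near a generic point of $D$, the functions $I_a$ of (3) are coordinates on $\Sigma$. Fix a small coordinate polydisc there. For large $n$, invariance of all the $\Omega_a$ forces $\tilde G_n$ to have the form

$$I_a\mapsto I_a+t_a(I_1,\dots,I_{a-1}),\qquad a=1,\dots,N-1 .$$

If two such maps fix $I_1,\dots,I_{a-1}$, their commutator fixes $I_a$ as well. So if $\tilde G_n,\tilde G_{n+1}$ fix the first $a-1$ coordinates, then $\tilde G_{n+2},\tilde G_{n+3}$ fix the first $a$.

For large $n$, all the compositions needed for $2(N-1)$ steps are defined on a smaller polydisc. There $\tilde G_{n+2N-2}=\mathrm{id}$, and so $G_{n+2N-2}=\mathrm{id}$. This is a contradiction. ∎

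**Arithmetic conditions.** Let $P=[\rho_0,\rho_1]$ be the Pochhammer loop. Up to a factor that never vanishes,

$$J_P(a,b)=\frac{1}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}$$

(see [15, §12.43]). Call the site $k$ *resonant* for the edge if one of $a_k,b_k,c_k$ is a positive integer. This happens exactly when $J_P(a_k,b_k)=0$.

**Lemma 3.** *Suppose that (1) is integrable by quadratures, $\kappa_{kl}\neq0$ and $k$ is not resonant.*

*(i) If $l$ is not resonant, then $a_k-a_l$ and $b_k-b_l$ are integers.*

*(ii) If $l$ is resonant and $a_l,b_l\le0$, then $a_l$ is irrational and $a_l+b_l$ is an integer.*

*Proof.* The map $M_\rho|_\Pi$ is Poisson, so $f_P\circ M_\rho=f_{\rho^{-1}P\rho}$. By the Proposition,

$$\{f_P,f_P\circ M_\rho\}=0\qquad\text{for all }\rho\in\mathcal F. \tag{10}$$

(i) Both linear coefficients of $f_P$ are nonzero. Composition with $M_\rho$ multiplies them by $\chi_k(\rho)$ and $\chi_l(\rho)$. The quadratic term of (10) gives $\chi_k=\chi_l$.

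(ii) Here $c_l$ is a positive integer, so $a_l+b_l$ is a nonpositive integer. Hence $J_P(na_l,nb_l)=0$ for all $n\ge1$. By (9),

$$f_P=w_k\Phi(w_l)+O(w_k^2),\qquad \Phi(0)\ne0 .$$

Suppose that $qa_l\in\mathbb Z$ for a positive integer $q$. Take $\rho=\rho_0^q$, so that $\chi_l(\rho)=1$, and put $h=f_\rho|_{w_k=0}$. The coefficient of $w_l^q$ in $h$ is

$$2\pi\mathrm i\binom{qc_l-1}{q-1}\operatorname{Res}_{s=0}\,s^{qa_l-1}(1-s)^{qb_l-1}.$$

The binomial coefficient and the residue are both positive, so $h$ is not constant. The map $M_\rho$ acts by

$$w_l\mapsto w_l+O(w_k),\qquad w_k\mapsto w_kE(w_l)+O(w_k^2),\qquad E=\chi_k(\rho)\,e^{\kappa w_lh'(w_l)} .$$

Therefore the bracket (10) equals $\kappa w_k^2w_l\Phi^2E'+O(w_k^3)$. This is nonzero, a contradiction. ∎

## 5. The case of $N\ge2p+3$

Assume (a). Let $1\le\ell\le p$ and $N\ge2p+2+\ell$. For any $n$ take

$$i=n,\qquad j=n+\ell,\qquad k=n+p+\ell,\qquad l=k+1 .$$

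Then $B_{ij}=B_{jk}=B_{kl}=1$ and $B_{ik}=B_{il}=B_{jl}=0$. Hence $\kappa_{kl}\ne0$, and

$$a_k=-\gamma_k/\gamma_i,\qquad b_k=a_l=b_l=0 .$$

If $a_k$ is not an integer, then $k$ is not resonant. Since $l$ is resonant and $a_l=0$ is rational, this contradicts Lemma 3(ii).

If $a_k$ is a positive integer, both characters are trivial. Computing residues in (9), we get

$$f_{\rho_0}=2\pi\mathrm i\,w_l+\dots,\qquad f_{\rho_1}=-2\pi\mathrm i\,(w_k+w_l)+\dots$$

These series do not commute, which contradicts the Proposition.

So $\gamma_{n+p+\ell}/\gamma_n$ is a positive integer for every $n$. The product of these ratios over $n$ is $1$, and therefore

$$\gamma_{n+p+\ell}=\gamma_n .$$

The value $\ell=1$ is always allowed, so the weights have period $p+1$. There are three possibilities.

* If $p=1$, the weights are equal, or $N$ is even and they alternate.
* If $N=2p+3$, then $\gcd(N,p+1)=1$, so the weights are equal.
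* If $p\ge2$ and $N\ge2p+4$, then $\ell=2$ is also allowed. The periods $p+1$ and $p+2$ make the weights equal.

Thus (c) holds.

## 6. The cases of $N=2p+1$ and $N=2p+2$

Apart from the three cases of rank two, there remain $N=2p+1$ with $p\ge2$ and $N=2p+2$ with $p\ge3$. Assume (a), and suppose that the weights have one sign and are not all equal. Reversing time if necessary, we take them positive.

Number the sites so that $\gamma_0$ is minimal and $\gamma_1>\gamma_0$. Put $\nu=N+1-p$, and

$$\alpha=\gamma_1/\gamma_0>1,\qquad \beta=\gamma_p/\gamma_0\ge1,\qquad \delta=\gamma_\nu/\gamma_0\ge1 .$$

The sites $0,1,p,\nu$ are distinct, and

$$B_{01}=B_{0p}=B_{1p}=B_{p\nu}=B_{\nu0}=B_{\nu1}=1 .$$

Their Pfaffian is odd, so $\kappa\ne0$ for each edge among them. We take $k=0$ and use three edges. Formula (5) gives the following exponents.

| edge | $(a_0,b_0)$ | $l$ | $(a_l,b_l)$ |
|---|---|---|---|
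| $(p,\nu)$ | $(-1/\beta,\,-1/\delta)$ | $1$ | $(-\alpha/\beta,\,-\alpha/\delta)$ |
| $(1,p)$ | $(1/\alpha,\,-1/\beta)$ | $\nu$ | $(-\delta/\alpha,\,-\delta/\beta)$ |
| $(\nu,1)$ | $(1/\delta,\,1/\alpha)$ | $p$ | $(-\beta/\delta,\,-\beta/\alpha)$ |

For each row, either the site $0$ is resonant or one of the conclusions of Lemma 3 holds. Write $\mathsf C_m$ for conclusion (i) in row $m$, and $\mathsf E_m$ for conclusion (ii). We obtain:

1. $\beta=\delta=1$, or $\frac1\beta+\frac1\delta=1$, or $\mathsf C_1$, or $\mathsf E_1$;
2. $\alpha=\beta$, or $\mathsf C_2$, or $\mathsf E_2$;
3. $\delta=1$, or $\mathsf C_3$, or $\mathsf E_3$.

Explicitly,

$$
\mathsf C_1:\ \frac{\alpha-1}{\beta},\frac{\alpha-1}{\delta}\in\mathbb Z,\qquad
\mathsf C_2:\ \frac{\delta+1}{\alpha},\frac{\delta-1}{\beta}\in\mathbb Z,\qquad
\mathsf C_3:\ \frac{\beta+1}{\delta},\frac{\beta+1}{\alpha}\in\mathbb Z .
$$

**Suppose that some $\mathsf E_m$ holds.** Then $a_l$ and $b_l$ in that row are irrational and have a nonzero integer sum, so $a_l/b_l$ is irrational too. Thus all three ratios of $\alpha,\beta,\delta$ are irrational. This excludes $\beta=\delta=1$, $\alpha=\beta$, $\mathsf C_1$ and $\mathsf C_3$.

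Put $S=\frac1\alpha+\frac1\beta+\frac1\delta$. The conditions $\mathsf E_1,\mathsf E_2,\mathsf E_3$ make $\alpha S,\delta S,\beta S$ integers, respectively. So only one of them holds.

If $\delta=1$, condition 1 requires $\mathsf E_1$, and then condition 2 requires $\mathsf C_2$. This gives $\alpha=2\delta$, a rational ratio.

So $\delta>1$, and the three conditions give $\mathsf E_3$, $\mathsf C_2$ and $\beta=\delta/(\delta-1)$. Since $\delta/\beta=\delta-1$, the number $\delta$ is irrational. The numbers

$$m=\frac{\delta+1}{\alpha},\qquad m'=\frac{\delta-1}{\beta},\qquad n=\frac\beta\delta+\frac\beta\alpha$$

are positive integers, and

$$\delta^2-(m'+2)\delta+1=0,\qquad n\delta^2-(m+1)\delta-(n+1)=0 .$$

These two quadratics are not proportional, as the signs of their constant terms show. They cannot share an irrational root, so this case is impossible.

**Suppose that no $\mathsf E_m$ holds.** If $\delta>1$, then $\mathsf C_3$ holds. It implies $\alpha\ne\beta$, since $1/\alpha\notin\mathbb Z$. Hence $\mathsf C_2$ holds too.

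Now $\mathsf C_2$ gives $\delta\ge\beta+1$ and $\mathsf C_3$ gives $\delta\le\beta+1$. But then

$$\frac1\alpha=\frac{\delta+1}{\alpha}-\frac{\beta+1}{\alpha}$$

is an integer, which is false.

So $\delta=1$, and condition 1 gives $\beta=1$ or $\mathsf C_1$. In either case $\alpha\neq\beta$. Then $\mathsf C_2$ gives $\alpha=2$, and $\mathsf C_1$ also reduces to $\beta=1$.

**The remaining point is $(\alpha,\beta,\delta)=(2,1,1)$.** For the edge $(1,p)$ we have

$$(a_0,b_0,c_0)=(\tfrac12,-1,\tfrac32),\qquad (a_\nu,b_\nu,c_\nu)=(-\tfrac12,-1,\tfrac52).$$

Neither site is resonant, so $f_P=e_0w_0+e_\nu w_\nu+\dots$ with $e_0e_\nu\ne0$.

The loop $\sigma=\rho_0^2$ lies in the kernels of both characters. We have $J_\sigma(\pm\frac12,-1)=0$, because the integrands have primitives of the form $s^{\pm1/2}$ times a function holomorphic in $|s|<1$. By residues, $J_\sigma(1,-2)=0$ and $J_\sigma(-1,-2)=12\pi\mathrm i$. So (9) gives

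$$f_\sigma=C\,w_0w_\nu+24\pi\mathrm i\,w_\nu^2+O(|w|^3)$$

for some constant $C$. The cubic part of $\{f_P,f_\sigma\}$ is

$$\kappa w_0w_\nu\left[e_0C\,w_0+(48\pi\mathrm i\,e_0-e_\nu C)\,w_\nu\right].$$

It is nonzero for every $C$, which contradicts the Proposition. The weights must therefore be equal, and the Theorem is proved. ∎

## 7. Conclusions

For $p=1$, the integrability question of [2] is now answered for all $N$ and all nonzero real weights. For $p\ge2$ it is answered for all $N$ when the weights have one sign, and for all but two values of $N$ when the signs are arbitrary.

The Theorem also bounds the number of integrals. Under its hypothesis, if (c) fails, then (1) has at most $N-3$ independent integrals with meromorphic differentials, by the second situation described in Sec. 2. In particular it has no Nambu formulation with such Hamiltonians.

When $r=2$, the energy and the Casimirs already number $N-3$, so every meromorphic integral is functionally dependent on them. For $N=5,6$ and $p=1$, the integrals listed in [2] are therefore the only ones, unless the system is a rescaled Volterra lattice.

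We have not classified weights of mixed signs for $N=2p+1$, $p\ge2$, or for $N=2p+2$, $p\ge3$. Almost all such weights are still non-integrable. Indeed, suppose that $1/\gamma_0,1/\gamma_1,1/\gamma_p,1/\gamma_\nu$ are linearly independent over $\mathbb Q$. Then neither site in the first row of the table is resonant. Lemma 3(i) would make $\gamma_p/\gamma_\nu$ rational, a contradiction.

The sign hypothesis cannot simply be dropped, however. Take $N=5$, $p=2$ and $(\gamma_0,\dots,\gamma_4)=(\alpha,-\beta,-\alpha,\delta,\beta)$, with arbitrary nonzero $\alpha,\beta,\delta$. As in the constructions of [8, 9], the sums $U=u_0+u_2$ and $V=u_1+u_4$ satisfy a closed system with $u_3$:

$$\dot U=-\alpha U(\beta V+\delta u_3),\qquad \dot V=\beta V(\alpha U-\delta u_3),\qquad \dot u_3=\delta u_3(\alpha U+\beta V).$$

So $\alpha^{-1}\log U-\beta^{-1}\log V+\delta^{-1}\log u_3$ is a third integral, independent of $H$ and the Casimir. This system is therefore integrable by quadratures.
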